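# Breathing amplitudes bound the entanglement of a trapped Bose polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pyzh and Schmelcher found numerically that an impurity among five or ten trapped bosons has a breathing mode which a species mean-field ansatz misses. They left open how its amplitude relates to the entanglement. We answer this question for equal traps, any particle number and any interaction strengths. We obtain the amplitude exactly and show that the breathing spectrum of the impurity gives explicit lower and upper bounds on the entanglement of the ground state. For an ideal or attractive majority species we prove that the mode is present at every repulsive coupling, with a frequency that tends to the trap frequency. For a large ideal majority species with mean-field coupling we prove that the frequency decreases strictly with the coupling. This also holds for unequal traps, away from isolated resonances, and we derive the limiting amplitude.

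## I. Introduction

An impurity in a Bose gas is dressed by excitations of the gas and becomes entangled with it. Ultracold atoms realize this Bose polaron with tunable interactions and species-selective traps. In one dimension, oscillations of the impurity width have been measured [1] and modeled [2–4]. The entanglement is harder to access and is usually computed from the many-body wave function [5].

Building on a study of balanced mixtures [6], Pyzh and Schmelcher [7] connected the two subjects. In simulations with five and ten majority atoms they identified a breathing mode of odd center-of-mass (CM) parity. Its frequency falls towards the trap frequency as the repulsion grows. It is equally visible in both species, persists for unequal traps, and is absent when entanglement is neglected. They proposed to study the relation between its amplitude and the degree of entanglement. We call it the *hybrid mode*.

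We are not aware of an analytical treatment of this relation. The two-body problem is solved [8]. Sum rules have been used to estimate dipole and breathing frequencies of impurities and mixtures [9,10]. The expulsion of a strongly repulsive impurity, with its ground-state doublet, is known from numerical and variational work [5,11,12]. Rigorous mean-field results concern the emergence of the Fröhlich Hamiltonian [13,14]. Response functions are known to witness multipartite entanglement through the quantum Fisher information [15].

Here we turn the hybrid mode into a quantitative probe of the impurity–majority entanglement and establish several observations of Ref. [7] analytically. Section II defines the model and Sec. III introduces the tools. We then treat the amplitude (Sec. IV A), the entanglement (Sec. IV B), the coupling dependence (Sec. IV C) and large systems with arbitrary trap ratio (Sec. IV D). Section V concludes and lists what remains open.

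## II. Setup and Hamiltonian

We consider $N$ bosons and one impurity of the same mass, and set $M=N+1$. In oscillator units of the majority trap,

$$
H=\sum_{i=1}^N\frac{p_i^2+x_i^2}{2}+g_A\sum_{i<j}\delta(x_i-x_j)+\frac{p_y^2+\eta^2y^2}{2}+g\sum_{i=1}^N\delta(x_i-y). \tag{1}
$$

The contact terms are infinitesimally form-bounded. The spectrum is therefore discrete and analytic perturbation theory applies [16]. The ground state $\psi_0$, of energy $E_0$, is unique, positive and even under global reflection. Brackets $\langle\cdot\rangle$ refer to this state.

As in Ref. [7], the system starts in the ground state of a slightly different impurity trap. At $t=0$ the squared frequency is switched from $\eta^2+\epsilon$ to $\eta^2$. First-order perturbation theory in $\epsilon y^2/2$ gives

$$
\langle y^2\rangle_t=\langle y^2\rangle-\epsilon\sum_{n\ne0}\mathcal A_n\cos\Omega_nt+O(\epsilon^2),\qquad
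\mathcal A_n=\frac{|\langle\psi_n|y^2|\psi_0\rangle|^2}{\Omega_n}, \tag{2}
$$

with $\Omega_n=E_n-E_0$. We call $\mathcal A_n$ the amplitude of mode $n$.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the reduced impurity state $\rho_B$ in $\psi_0$. We measure entanglement by $1-\lambda_1$ and by the entropy $S=-\sum_j\lambda_j\ln\lambda_j$. The species mean-field (SMF) ansatz imposes $\lambda_1=1$.

## III. Analytical Approach

### A. Center-of-mass frame

We need only two collective coordinates. With $X=\sum_ix_i/\sqrt N$, define

$$
Z=\frac{\sqrt N X+y}{\sqrt M},\qquad Q=\frac{X-\sqrt N y}{\sqrt M}. \tag{3}
$$

Both are symmetric in the bosons. For $\eta=1$ the CM separates [17]:

$$
H=\tfrac12(P_Z^2+Z^2)+H_{\rm rel}.
$$

Here $H_{\rm rel}$ acts on $Q$ and the internal majority coordinates. Equation (3) thus acts as a beam splitter that mixes $Q$ with a vacuum mode, a configuration familiar from quantum optics [18].

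The eigenstates $|k,\alpha\rangle$ have $k$ CM quanta and excitation energy $k+\Delta_\alpha$. We use $\alpha=1,2,\dots$ for the odd states of $H_{\rm rel}$ in order of energy, and $\beta$ for its even excited states. The hybrid modes belong to the states $|1,\alpha\rangle$. The mode of Ref. [7] is $\alpha=1$.

We introduce the dipole weights and their moments,

$$
w_\alpha=|\langle0,\alpha|Q|\psi_0\rangle|^2,\qquad m_j=\sum_\alpha w_\alpha\Delta_\alpha^j .
$$

Since $i[H,Q]=P_Q$, the standard sum rules read

$$
m_0=\langle Q^2\rangle,\qquad m_1=\tfrac12,\qquad m_2=\langle P_Q^2\rangle . \tag{4}
$$

### B. Path integral

In Sec. IV C we use the correlators $\langle F(0)G(\tau)\rangle=\langle Fe^{-\tau(H-E_0)}G\rangle$. Because $\psi_0$ is positive, it is also the ground state for distinguishable particles, so no symmetrization is needed.

Replace $\delta$ by a narrow Gaussian $U$ and apply the Trotter formula [19]. This gives a finite-dimensional probability measure. It is the centered Gaussian measure $\mu_0$ of the oscillators, multiplied by one interaction factor for each pair and time slice.

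The correlators of Eq. (1) are recovered by removing the time step, the temperature and the width of $U$. Our inequalities do not depend on these regulators and survive the limits.

## IV. Results

Sections IV A–C assume $\eta=1$. Section IV D allows any trap ratio.

### A. Amplitude of the hybrid mode

**Result 1.** *For all $N$, $g_A$ and $g$, the hybrid modes have*

$$
\Omega_\alpha=1+\Delta_\alpha,\qquad \mathcal A_\alpha=\frac{2N}{M^2}\frac{w_\alpha}{\Omega_\alpha}. \tag{5}
$$

*For a quench of any strength, the contributions that change the CM parity enter $\langle y^2\rangle_t$, $\langle\sum_ix_i^2\rangle_t$ and $\langle Xy\rangle_t$ in the fixed ratio*

$$
1\;:\;-1\;:\;\frac{N-1}{2\sqrt N}. \tag{6}
$$

*Proof.* Inverting Eq. (3) gives

$$
\begin{aligned}
My^2&=Z^2-2\sqrt N\,ZQ+NQ^2,\\
MX^2&=NZ^2+2\sqrt N\,ZQ+Q^2,\\
MXy&=\sqrt N(Z^2-Q^2)-(N-1)ZQ .
\end{aligned} \tag{7}
$$

The difference $\sum_ix_i^2-X^2$ depends only on internal coordinates. Hence $ZQ$ is the only term that changes the CM parity, which proves Eq. (6). Equation (5) follows from Eq. (2) and $|\langle1|Z|0\rangle|^2=1/2$. ∎

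Equation (6) explains why Ref. [7] found equal weights in the two species despite the particle imbalance. The two widths oscillate with exactly the same amplitude and opposite phase.

It also explains the failure of the SMF ansatz. A product state of definite global parity has factors of definite parity, so $\langle Xy\rangle=0$. For $N\ge2$, however, a hybrid mode whose frequency is not shared by another mode forces $\langle Xy\rangle_t$ to oscillate.

By Eq. (5), the moments can be read off the breathing signal:

$$
m_j=\frac{M^2}{2N}\sum_\alpha\mathcal A_\alpha\Omega_\alpha(\Omega_\alpha-1)^j . \tag{8}
$$

The condition $m_1=1/2$ tests whether any hybrid modes have been missed.

### B. Entanglement

Let $\Omega_r$ be the lowest frequency with nonzero amplitude among the modes $|0,\beta\rangle$. Define

$$
\kappa=\frac2{\Omega_r}+\frac{(N-1)^2}{2N},\qquad
p_*(m)=\frac12-\frac12\left[1+\frac{(m-\frac12)^2}{\frac12+\kappa m}\right]^{-1/2}, \tag{9}
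$$

$$
\bar n=\frac1M\sqrt{(\tfrac12+Nm_0)(\tfrac12+Nm_2)}-\frac12 . \tag{10}
$$

Through Eq. (8), these quantities depend only on $N$ and the breathing spectrum of the impurity.

**Result 2.** *For all $N$, $g_A$ and $g$, and with $p_*=p_*(m_0)$,*

$$
p_*\le1-\lambda_1\le\bar n, \tag{11}
$$

$$
-p_*\ln p_*-(1-p_*)\ln(1-p_*)\le S\le(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n . \tag{12}
$$

*Proof.* Split $\psi_0=\psi_++\psi_-$ into parts even and odd under $y\mapsto-y$, and let $p=\|\psi_-\|^2$. Since the global parity is even, these parts also have opposite majority parity. Thus $\rho_B$ is block diagonal, with blocks of trace $1-p$ and $p$. Consequently

$$
1-\lambda_1\ge\min(p,1-p),\qquad S\ge-p\ln p-(1-p)\ln(1-p). \tag{13}
$$

Next we adapt the known bound for anticommuting observables [20]. The operator $O=Xy$ exchanges the two parity sectors, so $\langle O\rangle=2\,\mathrm{Re}\langle\psi_-|O|\psi_+\rangle$. By the Cauchy–Schwarz inequality,

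$$
\langle O\rangle^2\le4p\|O\psi_+\|^2,\qquad \langle O\rangle^2\le4(1-p)\|O\psi_-\|^2 .
$$

Multiply these by $1-p$ and $p$, respectively, and add them:

$$
\langle O\rangle^2\le4p(1-p)\langle O^2\rangle . \tag{14}
$$

In $\psi_0$, the coordinate $Z$ is Gaussian with variance $1/2$ and is independent of $Q$. With $v=\langle Q^4\rangle-m_0^2$, Eq. (7) gives

$$
\langle O\rangle=\frac{\sqrt N}{M}\left(\tfrac12-m_0\right),\qquad
\langle O^2\rangle=\frac N{M^2}\left[(m_0-\tfrac12)^2+\tfrac12+v+\frac{(N-1)^2}{2N}m_0\right].
$$

To bound $v$, write $v=\sum_\beta v_\beta$ with $v_\beta=|\langle0,\beta|Q^2|\psi_0\rangle|^2$. By Eq. (7), $v_\beta\neq0$ only for modes present in the breathing signal. Moreover,

$$
\sum_\beta\Delta_\beta v_\beta=\tfrac12\langle[Q^2,[H,Q^2]]\rangle=2m_0 .
$$

Hence $v\le2m_0/\Omega_r$. Equation (14) now gives $\min(p,1-p)\ge p_*$, and Eq. (13) yields both lower bounds.

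For the upper bounds, Eqs. (3) and (4) give

$$
\langle y^2\rangle=\frac{\frac12+Nm_0}{M},\qquad \langle p_y^2\rangle=\frac{\frac12+Nm_2}{M}.
$$

In the number basis of an oscillator of frequency $(\langle p_y^2\rangle/\langle y^2\rangle)^{1/2}$, the state $\rho_B$ has mean occupation $\bar n$. Its vacuum probability, and therefore $\lambda_1$, is at least $1-\bar n$. Its entropy is at most that of the thermal state with the same mean occupation. ∎

A lower bound does not require all hybrid modes. If $\Omega$ and $\mathcal A$ belong to the lowest one present, then

$$
\frac{M^2}{2N}\mathcal A\,\Omega\le m_0\le\frac1{2(\Omega-1)} . \tag{15}
$$

The function $p_*(m)$ grows as $m$ moves away from $1/2$ in either direction. We may therefore replace $m_0$ by the left side of Eq. (15) when that exceeds $1/2$, or by the right side when $\Omega>2$.

**Sharpness.** The proof holds for any even, translation-invariant pair interaction. For a harmonic interspecies coupling, $\sum_i(x_i-y)^2$ equals $MQ^2$ plus internal terms. Then $\rho_B$ is Gaussian and the upper bound in Eq. (12) is an equality. Also $m_0=1/(2\Delta_1)$ and $m_2=\Delta_1/2$, so both sides of Eq. (11) equal $N(\Omega_1-2)^2/(4M^2)$ to leading order in the coupling.

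**Weak contact coupling.** Let $g_A=0$. At $g=0$, the distance $x_i-y$ is Gaussian with variance one. Conditioning on $x_i=y$ lowers the variance of $Q$ from $1/2$ to $1/2-M/(4N)$. First-order perturbation theory for the state $\sqrt2\,Q\psi_0$ therefore gives

$$
\Omega_1=2-\frac{Mg}{2\sqrt{2\pi}}+O(g^2),\qquad \mathcal A_1=\frac N{2M^2}+O(g). \tag{16}
$$

In the first-order ground state, each pair $(x_i,y)$ carries $2n$ relative quanta with weight $g^2b_n/(8\pi n^2)$, where $b_n=4^{-n}\binom{2n}{n}$. These quanta are shared binomially, so both particles are excited with probability $1-2^{1-2n}$. Such components are orthogonal for different $i$, and their total weight is the leading term of $1-\lambda_1$. Using Eq. (16),

$$
1-\lambda_1=C\,\mathcal A_1(\Omega_1-2)^2+O(g^3),\qquad
C=2\sum_{n\ge1}\frac{b_n(1-2^{1-2n})}{n^2}\approx0.84 . \tag{17}
$$

The coefficient is independent of $N$. Since $m_0-\frac12=(2-\Omega_1)/2+O(g^2)$, the bound $p_*$ has the same form with $C$ replaced by $1/2$. At weak coupling it thus certifies about 59% of $1-\lambda_1$ for every $N$.

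### C. Impact of the coupling

Let $E_\infty=\lim_{g\to\infty}E_0(g)$. Define the centroid of the hybrid modes by

$$
\bar\Omega=\frac{\sum_\alpha\mathcal A_\alpha\Omega_\alpha^2}{\sum_\alpha\mathcal A_\alpha\Omega_\alpha}=1+\frac1{2m_0}.
$$

**Result 3.** *Let $g_A\le0$ and let $N$ be arbitrary.*

*(a) For $g\ge0$, the lowest hybrid level has nonzero amplitude and $1<\Omega_1\le2$.*

*(b) For $g\ge0$, we have $\Omega_1\le1+E_\infty-E_0(g)$. The right side decreases to $1$ as $g\to\infty$.*

*(c) For $g\le0$, every hybrid mode with nonzero amplitude has $\Omega_\alpha\ge2$. The centroid $\bar\Omega$ is strictly decreasing in $g$, and $\sum_\alpha\mathcal A_\alpha$ is nondecreasing in $g$.*

*Proof of (a).* Use the path variables $q=(x_1,\dots,x_N,-y)$ and fix their moduli. Every kinetic and interaction factor then favors equal signs of its two arguments. The signs therefore form a ferromagnetic Ising model. In its cluster representation [21], the correlation of two signs equals the probability that they lie in the same cluster. In particular, $\langle q_i(0)q_j(\tau)\rangle\ge0$.

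Let $F(q)$ be continuous and odd under global reflection, with $|F|\le1$. Suppose it vanishes unless all $|q_i|\ge r>0$. If no cluster joins the slices $0$ and $\tau$, flipping the clusters that meet slice $0$ reverses $F(0)F(\tau)$. Such configurations cancel. A union bound on the remaining ones gives

$$
\langle F(0)F(\tau)\rangle\le r^{-2}\sum_{i,j}\langle q_i(0)q_j(\tau)\rangle\le\frac{NM}{r^2}\sum_\alpha w_\alpha e^{-\Delta_\alpha\tau}.
$$

The last step uses that $Q$ is a combination of the $q_i$ with coefficients at least $(NM)^{-1/2}$.

The vectors $F\psi_0$ span a dense subspace of the odd sector. Taking $\tau\to\infty$ shows that the lowest odd level of $H$ has nonzero overlap with $Q\psi_0$. Its excitation energy is therefore $\Delta_1$, and its amplitude is nonzero by Eq. (5). The odd state $Z\psi_0$ has excitation energy one, so $\Delta_1\le1$.

*Proof of (b).* At $g=\infty$ the system splits into sectors with $l$ bosons to the left of the impurity. Call their ground energies $E^{(l)}=E^{(N-l)}$. Monotone convergence of forms gives $E_0(g)\uparrow E_\infty=\min_lE^{(l)}$.

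Suppose the minimum is attained at some $l\ne N/2$. The ground state of that sector minus its mirror image is odd, has no CM excitation and vanishes at all $x_i=y$. As a trial state it gives $E_0(g)+\Delta_1\le E_\infty$.

It remains to treat the middle sector for $N=2n$. Let $\mathcal Z_L[y]$ and $\mathcal Z_R[y]$ be the partition functions of $n$ particles confined to the left and right of a periodic impurity path. Average over that path. The Cauchy–Schwarz inequality and reflection symmetry give

$$
\mathbb E[\mathcal Z_L\mathcal Z_R]\le\mathbb E[\mathcal Z_R^2].
$$

The right side describes two groups of $n$ particles on the same side, with no interaction between the groups. Restoring that interaction cannot lower it, since $g_A\le0$. At zero temperature this yields $E^{(0)}\le E^{(n)}$. A minimizer with $l\ne N/2$ thus always exists.

*Proof of (c).* For $g\le0$ the signs of $(x_1,\dots,x_N,y)$ are ferromagnetic. Hence

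$$
0\le\langle X(0)y(\tau)\rangle=\frac{\sqrt N}{M}\Big(\tfrac12e^{-\tau}-\sum_\alpha w_\alpha e^{-\Delta_\alpha\tau}\Big).
$$

This forces $\Delta_\alpha\ge1$ whenever $w_\alpha>0$.

For monotonicity we use the duplication method of Ginibre [22] in the form developed by Fröhlich and Park [23]. The path weight is $\exp[\sum_jJ_jU(\ell_j)]\,d\mu_0$, with $J_j\ge0$ and linear forms $\ell_j$. The Gaussian $U$ is a positive mixture of cosines.

Take two independent paths and write them as $(q^+\pm q^-)/\sqrt2$. This rotation preserves $\mu_0\otimes\mu_0$. Mark the second path by a prime and set $\ell^\pm=\ell(q^\pm)/\sqrt2$. For linear forms $L$ and $\ell$,

$$
\begin{aligned}
L^2-L'^2&=2L(q^+)L(q^-),\\
\cos\ell-\cos\ell'&=-2\sin\ell^+\sin\ell^-,\\
\cos\ell+\cos\ell'&=2\cos\ell^+\cos\ell^- .
\end{aligned}
$$

The derivative $\partial\langle L^2\rangle/\partial J_j$ is half the two-path average of $(L^2-L'^2)[U(\ell_j)-U(\ell_j')]$. After expanding the exponential, every term is a nonpositive multiple of a square $(\int f\,d\mu_0)^2$. So $\langle L^2\rangle$ is nondecreasing in $g$.

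Choosing $L=Q(0)$ gives $\langle L^2\rangle=m_0$. Choosing $L=\int_0^\infty e^{-\tau}Q(\tau)\,d\tau$ gives $\sum_\alpha w_\alpha/(1+\Delta_\alpha)$, which is proportional to the total amplitude.

Finally, $m_0\le m_1=1/2$, with equality only if

$$
\|(Q+iP_Q)\psi_0\|^2=\sum_\alpha w_\alpha(1-\Delta_\alpha)^2=0 .
$$

In that case $\psi_0$ depends on $y$ only through $e^{-y^2/2}$. For $g\neq0$ this contradicts the cusp at $x_i=y$. Since $m_0=1/2$ at $g=0$, the analytic function $m_0(g)$ is nonconstant and hence strictly increasing. ∎

### D. Impact of the particle number and the trap

Now let $g_A=0$ and $g=\gamma/N$, with any $\eta>0$. Let $\varphi_j$ be the majority oscillator orbitals. The effective-potential picture [4] suggests the impurity Hamiltonian

$$
h=\tfrac12(p_y^2+\eta^2y^2)+\gamma\varphi_0^2(y),\qquad h\chi_m=e_m\chi_m,\qquad D(\gamma)=e_1-e_0 .
$$

For $\eta=1$, call $\gamma$ *regular* if $D<3$. We show below that this includes all $\gamma\ge0$.

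For $\eta\ne1$, call $\gamma$ regular if $1+D$ is not an even integer and $1+e_1\ne e_m$ for all even $m$. The excluded resonances are isolated, because the gaps of $h$ are analytic in $\gamma$ and diverge as $\gamma\to-\infty$. In this case the hybrid level is the one that tends to the state with one boson in $\varphi_1$ and the impurity in $\chi_1$.

**Result 4.** *Uniformly on any compact interval of regular $\gamma$, as $N\to\infty$,*

$$
\Omega_1\to1+D,\qquad \partial_\gamma\Omega_1\to D'(\gamma)<0,\qquad N\mathcal A_1\to\frac{T^2}{1+D}. \tag{18}
$$

*In particular, the exact frequency is strictly decreasing on that interval for all sufficiently large $N$. For $\eta=1$, $T^2=2|\langle\chi_1|y|\chi_0\rangle|^2$. For $\eta\ne1$, with $u=\gamma\varphi_0\varphi_1$,*

$$
T=\langle\chi_1|\,y^2(h-e_0+1)^{-1}u+u\,(h-e_1-1)^{-1}y^2\,|\chi_0\rangle . \tag{19}
$$

*Proof.* We first show $D'<0$ by the single-crossing argument of Ashbaugh and Benguria [24]. Choose $\chi_0,\chi_1>0$ for $y>0$. The Wronskian $\chi_1'\chi_0-\chi_1\chi_0'$ has derivative $-2D\chi_0\chi_1$ and vanishes at infinity. It is therefore positive, and $\chi_1/\chi_0$ increases. Thus $\chi_1^2-\chi_0^2$ changes sign once on the half-line, at some $y_*$, and

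$$
D'=\int[\varphi_0^2(y)-\varphi_0^2(y_*)](\chi_1^2-\chi_0^2)\,dy<0 .
$$

Since $D(0)=\eta$, all $\gamma\ge0$ are regular for $\eta=1$.

Next we control the many-body corrections, describing the bosons by their excitations as in Ref. [13]. Let $a_j$ annihilate a boson in $\varphi_j$, and define

$$
K=\sum_jj\,a_j^\dagger a_j,\qquad N_+=\sum_{j\ge1}a_j^\dagger a_j,\qquad \Psi_\perp(y)=\sum_{j\ge1}\varphi_j(y)a_j .
$$

Then $H-N/2=H_0+W$, where $H_0=K+h$ and

$$
W=\frac\gamma N\left[-\varphi_0^2N_++\varphi_0(a_0^\dagger\Psi_\perp+\Psi_\perp^\dagger a_0)+\Psi_\perp^\dagger\Psi_\perp\right].
$$

The Sobolev inequality $|f(y)|^2\le\frac12(\|f\|^2+\|f'\|^2)$ implies $\Psi_\perp^\dagger\Psi_\perp\le K+N_+\le2K$. Together with $a_0^\dagger a_0\le N$ and the Cauchy–Schwarz inequality, this gives

$$
\pm W\le5|\gamma|N^{-1/2}(K+1). \tag{20}
$$

Below any fixed energy, the spectrum of $H_0$ is independent of $N$ once $N$ is large. Equation (20) therefore implies convergence of the low-lying eigenvalues and spectral projections [16]. For simple levels, the eigenvectors converge in form norm at rate $N^{-1/2}$.

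*Unequal traps.* The even levels of $H_0$ are $j+e_m$ with $j+m$ even. For regular $\gamma$, the level $1+e_1$ is simple in this sector. Since $\partial_\gamma H=\varphi_0^2(y)+W/\gamma$, Eq. (20) and the Hellmann–Feynman theorem give the first two limits in Eq. (18).

The operator $y^2$ leaves the majority occupations unchanged. Between the condensate and the state with one boson in $\varphi_1$, the operator $W$ acts as $u/\sqrt N$. Expanding both eigenvectors to first order gives the matrix element $-T/\sqrt N+O(1/N)$ for $y^2$. This proves the third limit.

*Equal traps.* Here the hybrid level may cross others, so we use the CM symmetry. Take any sequence $\gamma_N\to\gamma$ in the interval and let $\Phi_N=|0,1\rangle$. The vector $Q\psi_0$ tends to the condensate times $-y\chi_0$, which overlaps $\chi_1$. Hence $\limsup\Delta_1\le D$. Every limit point of $\Phi_N$ is then an odd eigenstate of $H_0$ with excitation energy at most $D<3$.

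Let $a=(X+iP_X)/\sqrt2$ and $b=(y+ip_y)/\sqrt2$. The absence of CM quanta means $(\sqrt Na+b)\Phi_N=0$, so $\|a\Phi_N\|\to0$. On states with a fixed number of excitations, $a^\dagger\to a_1^\dagger$. The limit point thus has no boson in $\varphi_1$.

Odd majority parity would then cost at least three quanta. The only remaining possibility is the condensate times $\chi_1$. It follows that $\Delta_1$ is simple for large $N$, that $\Delta_1\to D$, and that $w_1\to|\langle\chi_1|y|\chi_0\rangle|^2$. The Hellmann–Feynman theorem and Eq. (5) give the other two limits. Convergence is uniform because the sequence $\gamma_N$ was arbitrary. ∎

**Persistence for unequal traps.** Suppose $\eta\neq1$ and $\gamma=0$ is regular. To first order in $\gamma$, the elements $u_{mn}=\langle\chi_m|u|\chi_n\rangle$ are

$$
u_{10}=\frac{\gamma\eta}{\sqrt\pi(1+\eta)^{3/2}},\qquad u_{30}=-\frac{\sqrt{3/2}}{1+\eta}u_{10},\qquad u_{12}=\frac{2\eta-1}{\sqrt2(1+\eta)}u_{10}.
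$$

To the same order, Eq. (19) becomes

$$
T=\frac1{2\eta}\left[\frac{2u_{10}}{\eta+1}+\frac{\sqrt6\,u_{30}}{3\eta+1}+\frac{\sqrt2\,u_{12}}{\eta-1}\right]=\frac{2(3\eta-2)\,u_{10}}{(\eta^2-1)(3\eta+1)} . \tag{21}
$$

This is nonzero for the trap ratios $\eta=0.51$ and $\eta=4$ of Ref. [7]. Since $T$ is meromorphic in $\gamma$, the limit of $N\mathcal A_1$ is then nonzero except at isolated couplings. Equation (21) also predicts that the leading amplitude cancels at $\eta=2/3$.

**Decay at arbitrary repulsion.** Reference [7] anticipated that the hybrid mode fades as $N$ grows. For $\eta=1$ and $g_A=0$ this holds uniformly in $g\ge0$. Equations (5) and (7) give $\sum_\alpha\mathcal A_\alpha\le2\langle y^2\rangle/M$, and Eq. (1) gives $\langle y^2\rangle\le2E_0-N$.

As a trial state, cut off $\varphi_0$ linearly between $\sqrt{\ln N}$ and $\sqrt{\ln N}+1$. Put the impurity in the ground state of a unit box immediately to the right. The interaction vanishes, and each boson gains at most $1/(N\sqrt\pi)$ in energy. Therefore

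$$
\sum_\alpha\mathcal A_\alpha\le\frac2M\left[(2+\sqrt{\ln N})^2+\pi^2+\frac2{\sqrt\pi}\right]=O\!\left(\frac{\ln N}{N}\right).
$$

## V. Summary and Conclusions

For equal traps, the entanglement-sensitive mode of Ref. [7] combines one CM quantum with an odd relative excitation. This fixes its amplitude and makes the two species oscillate in exact antiphase. The breathing spectrum of the impurity then bounds both the largest Schmidt weight and the entanglement entropy from both sides, for all $N$, $g_A$ and $g$. For an ideal majority species at weak coupling, $1-\lambda_1\simeq0.84\,\mathcal A_1(\Omega_1-2)^2$ independently of $N$.

For $g_A\le0$ and every $N$, the mode is present at all repulsive couplings and its frequency tends to one. On the attractive side, the centroid of the hybrid modes is strictly monotonic. For a large ideal majority species, the individual frequency is strictly monotonic at any trap ratio, away from resonances, and Eq. (18) gives its amplitude.

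We have not proved monotonicity of the individual frequency for every finite $N$ and coupling. Result 4 gives no explicit threshold in $N$, so for five and ten atoms that statement still rests on numerics beyond weak coupling. It also remains open to extend Results 3 and 4 to $g_A>0$, and the entanglement bounds to unequal traps.

## References

[1] J. Catani *et al.*, Phys. Rev. A **85**, 023623 (2012).

[2] T. H. Johnson *et al.*, EPL **98**, 26001 (2012).

[3] S. Peotta *et al.*, arXiv:1206.3984.

[4] S. I. Mistakidis *et al.*, Phys. Rev. Lett. **122**, 183001 (2019).

[5] M. A. García-March, A. S. Dehkharghani, and N. T. Zinner, arXiv:1512.03367.

[6] M. Pyzh, S. Krönke, C. Weitenberg, and P. Schmelcher, New J. Phys. **20**, 015006 (2018).

[7] M. Pyzh and P. Schmelcher, arXiv:2107.08427.

[8] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[9] M. Tylutki, G. E. Astrakharchik, and A. Recati, Phys. Rev. A **96**, 063603 (2017).

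[10] C. Fort and M. Modugno, Phys. Rev. A **106**, 043311 (2022).

[11] A. S. Dehkharghani, A. G. Volosniev, and N. T. Zinner, arXiv:1503.03725.

[12] D. Breu, E. Vidal Marcos, M. Will, and M. Fleischhauer, arXiv:2408.11549.

[13] K. Myśliwy and R. Seiringer, arXiv:2003.12371.

[14] J. Lampart, P. Pickl, and S. Spruck, arXiv:2604.11976.

[15] P. Hauke, M. Heyl, L. Tagliacozzo, and P. Zoller, Nat. Phys. **12**, 778 (2016).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. VI–VIII.

[17] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[18] J. K. Asbóth, J. Calsamiglia, and H. Ritsch, Phys. Rev. Lett. **94**, 173602 (2005).

[19] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).

[20] G. Tóth and O. Gühne, Phys. Rev. A **72**, 022340 (2005).

[21] C. M. Fortuin and P. W. Kasteleyn, Physica **57**, 536 (1972).

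[22] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[23] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

[24] M. S. Ashbaugh and R. Benguria, Proc. Amer. Math. Soc. **105**, 419 (1989).
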